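\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\allowdisplaybreaks[2]

\begin{document}

\title{Entropy Gives Bounds on Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonconventional ergodic averages for $d$ commuting transformations make boundedly many $\epsilon$-jumps. The best bound in the literature is roughly $\epsilon^{-2^{d-1}}$, while for one or two transformations the truth is $\epsilon^{-2}$.

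We obtain $\epsilon^{-2}$ for every $d$, up to powers of the logarithms of $1/\epsilon$ and of a tensor norm of the functions being averaged. The same argument applies to simplex and multilinear Hilbert forms of every degree: for instance, on bounded trigonometric polynomials with $R$ terms they are at most a power of $\log R$. We do not remove the dependence on the tensor norm.
\end{abstract}

\maketitle

\section{Introduction}

Ergodic averages have no general rate of convergence, but we can still count how often they move by $\epsilon$ before settling down. Let $T_1,\ldots,T_d$ be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$, let $f_0,\ldots,f_d$ be functions bounded by $1$, and consider the averages and correlations
\[A_N=\frac1N\sum_{n=1}^N(f_1\circ T_1^n)\cdots(f_d\circ T_d^n),\qquad \Lambda_N=\int f_0A_N\,d\mu.\]
Tao \cite{Tao} proved that $A_N$ converges in $L^2$, and Avigad and Rute \cite{AR} asked for bounds on the number of $\epsilon$-jumps\footnote{For us, a sequence $(a_n)$ in a normed space \emph{admits $K$ $\epsilon$-jumps} if there are $n_0<\cdots<n_K$ with $\|a_{n_k}-a_{n_{k-1}}\|\geq\epsilon$ for $1\le k\le K$.}. Towsner \cite{Tow} showed, by proving convergence in every cut of an ultraproduct, that there is a bound depending only on $d$ and $\epsilon$. His argument does not say what the bound is.

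For $d=1$ \cite{JOR} and $d=2$ \cite{DKST} the answer is $O(\epsilon^{-2})$, because the sums $\sum_{k=1}^K\|A_{N_k}-A_{N_{k-1}}\|_2^2$ are bounded. For larger $d$, following the case $d=3$ in \cite{DST}, van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{vD} bound these sums by roughly $K^{1-2^{2-d}}$, which allows about $\epsilon^{-2^{d-1}}$ jumps. The corresponding problem for $\sum_k|\Lambda_{N_k}-\Lambda_{N_{k-1}}|$ is a close relative of the boundedness problem for the simplex Hilbert transform. There the bilinear \cite{LT}, triangular \cite{OA1} and trilinear \cite{OA2} Hilbert transforms are now known to be bounded. In general degree, after \cite{Tao2,ZK}, the best bound in the literature for $K$ scales is $K^{1-2^{1-d}}$, due to Durcik, Kova\v{c} and Thiele \cite{DKT}. In both problems, each additional transformation costs an application of Cauchy--Schwarz, which halves the saving in the exponent.

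In this paper we give an argument in which each additional transformation costs only a logarithm. The price is that the logarithm also sees the complexity of the functions, measured as follows. Let $T_0$ be the identity, and for $0\le i\le d$ and $u=(u_0,\ldots,u_d)\in\Z^{d+1}$ write
\[f^{[i]}(x,u)=f\Big(\prod_{j=0}^d(T_iT_j^{-1})^{u_j}x\Big).\]
This is the usual change of variables leading to a simplex form; its point is that $f^{[i]}$ does not depend on $u_i$.

\begin{definition}
A function $G$ on $\Z^{d+1}$ has \emph{weight at most $R$} if, for each $j$, we can write $G(u)=\langle p(u_j),q((u_l)_{l\neq j})\rangle$ where $p,q$ take values in a Hilbert space, $\|p\|\le1$ and $\|q\|\le R$.

For $R\geq2$ and $0\le\sigma\le1$, we say $(f_0,\ldots,f_d)$ is \emph{$(R,\sigma)$-simple} if each $|f_i|\le1$ and there are functions $g_i$ with $\|f_i-g_i\|_{2d+2}\le\sigma$ such that $g_i^{[i]}(x,\cdot)$ has weight at most $R$ for almost every $x$.
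\end{definition}

The weight is a submultiplicative norm which dominates the supremum. For example, if $g_i=\sum_\alpha c_\alpha e_\alpha$ where the $e_\alpha$ are joint eigenfunctions bounded by $1$, then the weight is at most $\sum|c_\alpha|$. Discrete spectrum is not needed: on a product of arbitrary invertible systems $(X_l,U_l)$, $0\le l\le d$, with $T_l=U_0U_l^{-1}$, we may instead take the $e_\alpha$ to be products of functions of the individual coordinates $x_l$, $l\ne i$. In these examples, expanding the averages term by term gives bounds polynomial in $R$. We will show:

\begin{theorem}\label{thm:jumps}
For every $d$ there is a $C$ so that whenever $(f_0,\ldots,f_d)$ is $(R,\sigma)$-simple and $N_0<N_1<\cdots<N_K$,
\[\sum_{k=1}^K\|A_{N_k}-A_{N_{k-1}}\|_2^2+\sum_{k=1}^K|\Lambda_{N_k}-\Lambda_{N_{k-1}}|\le C(1+K\sigma^2)\log^{3d+4}(KR).\]
\end{theorem}

In particular, when $\sigma=0$ and $\epsilon\le1$, the averages admit at most
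\[O(\epsilon^{-2}\log^{3d+4}(R/\epsilon))\]
$\epsilon$-jumps, and the correlations at most $O(\epsilon^{-1}\log^{3d+4}(R/\epsilon))$. The exponents $2$ and $1$ on the left side of the theorem cannot be lowered.

For finite sums of eigenfunctions we can remove $K$ altogether, and we can count jumps at individual points, as proposed in \cite[Section 6]{Tow}. The logarithmic loss in the number of frequencies is of the kind found in Bourgain's multi-frequency lemma \cite{Bou}.

\begin{theorem}\label{thm:eigen}
For every $d$ there is a $C$ so that whenever $R\geq 2$ and each $f_i$ is bounded by $1$ and is a sum of at most $R$ joint eigenfunctions,
\begin{gather*}
\int\sup_{N_0<N_1<\cdots}\sum_k|A_{N_k}(x)-A_{N_{k-1}}(x)|^2\,d\mu(x)\le C\log^{3d+6}R,\\
\sup_N\Big|\sum_{0<|n|\le N}\frac1n\int\prod_{i=0}^df_i\circ T_i^n\,d\mu\Big|\le C\log^{3d+4}R.
\end{gather*}
\end{theorem}

Taking the $T_i$ to be small rotations and passing to the limit of Riemann sums, we get
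\[\Big|\,\mathrm{p.v.}\!\int_{\R}\int_{\T^D}f_0(x)\prod_{i=1}^df_i(x+tv_i)\,dx\,\frac{dt}t\Big|\le C\log^{3d+4}R\,\prod_{i=0}^d\|f_i\|_\infty\]
for all trigonometric polynomials with at most $R$ terms, regardless of their degrees, of $D$, and of $v_1,\ldots,v_d\in\R^D$. This covers the simplex and multilinear Hilbert forms of every degree.

What one would really like is Theorem \ref{thm:jumps} with no dependence on $R$, and we do not prove that. For arbitrary bounded functions our theorems do not improve on \cite{vD,DKT}. They do show that functions for which the sums in Theorem \ref{thm:jumps} grow like a power of $K$ must have weight exponential in a power of $K$.

The proof views a product of the $f_i^{[i]}$ as a family of vectors indexed by one of the variables $u_j$, and follows its von Neumann entropy as the range of $u_j$ shrinks. Section \ref{sec:entropy} collects the facts about entropy we need. In Section \ref{sec:arrays} we show that if a product makes few jumps in one variable then it makes few jumps in every variable. Multiplying by $f_i^{[i]}$ creates no jumps in $u_i$, so in Section \ref{sec:averages} we can build up the product one function at a time; there we also show that a jump of the correlation is controlled by products of \emph{two} such jumps. Section \ref{sec:eigen} proves Theorem \ref{thm:eigen}.

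The combination of Holevo information with the alignment of purifications comes from quantum communication complexity, where it appears as the average encoding and local transition theorems of Klauck, Nayak, Ta-Shma and Zuckerman \cite{KNTZ}. The dyadic chaining in Section \ref{sec:arrays} is a variant of the Rademacher--Menshov argument.

\section{Entropy}\label{sec:entropy}

From now on $C$ and the constants in $O(\cdot)$ depend only on $d$. Until Section \ref{sec:eigen} we fix $K$, $R$ and $\sigma$, and set
\[Q=2R^d,\qquad\lambda=\lceil KQ\rceil^{100},\qquad\ell=\log\lambda,\qquad\tau=\lambda^{-1/10}.\]
Taking real or imaginary parts does not increase weight, so by multilinearity we may assume the $f_i$ and $g_i$ are real. In this section Hilbert spaces are real and finite dimensional.

\subsection{The Bures Distance}

\begin{definition}
When $\rho,\rho'$ are positive semidefinite operators on the same space, their \emph{Bures distance} $\beta(\rho,\rho')$ is the least value of $\|M-M'\|_{HS}$ over operators $M,M'$ with a common domain such that $MM^*=\rho$ and $M'M'^*=\rho'$.
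\end{definition}

We use the following standard facts \cite{BJL,PS}. The function $\beta$ is a metric. For any such $M,M'$ there is an orthogonal $U$ with $\|M-M'U\|_{HS}=\beta(\rho,\rho')$. Finally,
\begin{equation}\label{eq:ps}
\beta(\rho,\rho')^2\le\|\sqrt\rho-\sqrt{\rho'}\|_{HS}^2\le\tr|\rho-\rho'|.
\end{equation}
It is immediate from the definition that $\beta$ does not increase under partial traces or under $\rho\mapsto V\rho V^*$ with $\|V\|\le1$. Concatenating factorizations shows that $\beta^2$ is jointly subadditive and jointly convex.

\begin{definition}
A \emph{family} is a map $t\mapsto g_t$ from a finite probability space $(Y,\nu)$ to a Hilbert space. Its \emph{state} is $\rho=\sum_t\nu(t)g_tg_t^*$, and its \emph{Gram operator} $\Gamma$ is the operator on $L^2(\nu)$ with kernel $\langle g_t,g_{t'}\rangle$. We write $\rho[\nu']$ for the state formed with another probability measure $\nu'$ on $Y$. The family is \emph{tame} if $\|g_t\|\le Q$ for all $t$ and $\tr\sqrt{\rho[\nu']}\le Q$ for all $\nu'$.
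\end{definition}

The Gram operator determines the family up to isometry, and it has the same nonzero eigenvalues as the state. Given two families on $(Y,\nu)$, we can move them isometrically into a common space so that $\|g-g'\|_{L^2(\nu)}=\beta(\Gamma,\Gamma')$. Two families in a common space always satisfy $\beta(\rho,\rho')\le\|g-g'\|_{L^2(\nu)}$. These remarks and the triangle inequality give:

\begin{lemma}\label{lem:two}
If $\nu=(\nu^++\nu^-)/2$ then $\beta(\rho[\nu^+],\rho[\nu^-])$ depends only on $\Gamma$, and is $2\sqrt2$-Lipschitz as a function of $\Gamma$ in the Bures distance.
\end{lemma}

\subsection{Holevo Information}

\begin{definition}
The \emph{entropy} of $\rho$ is $\Ent(\rho)=\tr(\rho-\rho\log\rho)$. Suppose $\nu$ is uniform and $Y$ is divided into $n$ blocks $I$ of equal size, and let $\rho_I$ be the state formed with the uniform measure on $I$. The \emph{Holevo information} of the family is
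\[\chi(g)=\Ent(\rho)-\E_I\Ent(\rho_I).\]
\end{definition}

The last part of the next lemma is what lets us avoid losing powers of $\epsilon$.

\begin{lemma}\label{lem:entropy}
Let $g,g'$ be tame families on such a space, and let $\delta=\beta(\Gamma,\Gamma')$.
\begin{enumerate}
\item[(a)] $\E_I\beta(\rho_I,\rho)^2\le\chi(g)$.
\item[(b)] $\chi$ is a concave function of $\Gamma$.
\item[(c)] $|\Ent(\rho)|\le\ell\tr\rho+O(\tau^2)$ and $|\Ent(\rho)-\Ent(\rho')|\le2\ell Q\delta+O(\tau^2)$.
\item[(d)] $|\sqrt{\chi(g)}-\sqrt{\chi(g')}|\le C\sqrt\ell\,\delta+O(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mathcal D(P\|P')=\tr(P\log P-P\log P'-P+P')$. If $\Gamma^\circ$ is the block diagonal part of $\Gamma$ then $\chi(g)=(\log n)\tr\Gamma-\mathcal D(\Gamma\|\Gamma^\circ)$. So (b) follows from the joint convexity of $\mathcal D$ \cite{Lin}.

For $\eta>0$ let $\varphi_\eta(t)=-\int_0^t\log(s+\eta)\,ds$ and $\Ent_\eta(\rho)=\tr\varphi_\eta(\rho)$, and define $\chi_\eta$ using $\Ent_\eta$. Setting $P_I=\rho_I+\eta$ and $P=\rho+\eta$, we have $\chi_\eta=\E_I\mathcal D(P_I\|P)$. We reduce to scalars as in \cite{NS}. Let $p_a$ and $q_b$ be the eigenvalues of $P_I$ and $P$, and let $c_{ab}$ be the squared inner product of the corresponding unit eigenvectors. Then
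\begin{align*}
\mathcal D(P_I\|P)&=\sum c_{ab}\big(p_a\log(p_a/q_b)-p_a+q_b\big),\\
\|\sqrt{P_I}-\sqrt P\|_{HS}^2&=\sum c_{ab}(\sqrt{p_a}-\sqrt{q_b})^2,\\
\tr\big(P_I(\log P_I-\log P)^2\big)&=\sum c_{ab}\,p_a\log^2(p_a/q_b).
\end{align*}
Since $(\sqrt t-1)^2\le t\log t-t+1$, the second line is at most the first. Letting $\eta\to0$ and using \eqref{eq:ps} gives (a).

Now take $\eta=1/\lambda$. Since $\int_0^t\log(1+\eta/s)\,ds\le2\sqrt{\eta t}$, every state of a tame family has $|\Ent-\Ent_\eta|\le2Q\sqrt\eta=O(\tau^2)$. So it suffices to prove (c) and (d) for $\Ent_\eta$ and $\chi_\eta$. Place $g,g'$ in a common space at distance $\delta$. On the segment joining them all vectors have norm at most $Q$, so all states have spectrum in $[0,Q^2]$, where $|\varphi_\eta'|\le\ell$. The gradient of $\Ent_\eta(\rho)$, as a function of $g\in L^2(\nu)$, is $t\mapsto-2(\log P)g_t$. This gives (c).

The gradient of $\chi_\eta$ is $2(\log P_I-\log P)g_t$ for $t\in I$, so its squared norm is at most $4\E_I\tr(P_I(\log P_I-\log P)^2)$. Every ratio $p_a/q_b$ is at most $\lambda^2$, and $t\log^2t\le C\ell(t\log t-t+1)$ for $0<t\le\lambda^2$. Comparing the third line above with the first, $\|\nabla\chi_\eta\|^2\le C\ell\chi_\eta$. So $\sqrt{\chi_\eta}$ is $C\sqrt\ell$-Lipschitz on the segment, which gives (d).
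\end{proof}

\section{Jumps of Arrays}\label{sec:arrays}

\subsection{Preliminaries}

For an integer $s\geq0$ let $W_s=\{0,\ldots,\lambda^s-1\}$, and for $s<0$ let $W_s=\{0\}$. We write $\omega_s$ for the uniform measure on $W_s$ and $\omega_s+t$ for its translate by $t$.

\begin{definition}
For integers $a<b$, a probability measure on $\Z$ is \emph{$(a,b)$-regular} if it is a convex combination of translates of $\omega_a$ and is supported in $[-\lambda^b,\lambda^b]$. A tuple $\kappa=(\kappa_0,\ldots,\kappa_d)$ is $(a,b)$-regular if each entry is.
\end{definition}

Regularity is preserved by convex combinations and by enlarging $[a,b]$, and $\omega_c$ is $(a,b)$-regular when $a\le c\le b$.

\begin{definition}
An \emph{array} is a measurable $G:X\times\Z^{d+1}\to\R^r$, with $r\le2$, such that:
\begin{itemize}
\item $G(x,u+v)=G(\prod_jT_j^{-v_j}x,u)$ whenever $\sum_jv_j=0$,
\item each component of $G(\cdot,u)$ has $L^2(X)$ norm at most $2^d$ for every $u$,
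\item each component of $G(x,\cdot)$ has weight at most $R^d$ for almost every $x$.
\end{itemize}
\end{definition}

Given an array, a tuple $\kappa$ of finitely supported probability measures, an index $j$, and a point $x$, we get a family
\[t\mapsto G(x,\cdot)|_{u_j=t}\in L^2\Big(\prod_{l\ne j}\kappa_l;\R^r\Big)\]
on the probability space $\kappa_j$. We call its state $\rho_j(\kappa)$ and its Gram operator $\Gamma_j(\kappa)$; both are functions of $x$. The family is tame, because a kernel $\langle p,q\rangle$ as in the definition of weight is a product of two Hilbert--Schmidt operators.

\begin{definition}
$D^G_j(a,b)$ is the supremum of $\|\beta(\rho_j(\kappa),\rho_j(\kappa'))\|_{L^2(X)}$ over $(a,b)$-regular tuples $\kappa,\kappa'$ which differ only in place $j$.

For $i\neq j$, $E^G_{i,j}(a,b)$ is the supremum of $\|\beta(\Gamma_j(\kappa),\Gamma_j(\kappa'))\|_{L^2(X)}$ over $(a,b)$-regular tuples which differ only in place $i$.

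For any function $D$ of pairs $a<b$, $\|D\|_*$ is the supremum of $(\sum_kD(a_k,b_k)^2)^{1/2}$ over sequences $a_1<b_1\le a_2<b_2\le\cdots$ of at most $K$ pairs.
\end{definition}

Splitting a sequence of pairs according to $k$ modulo $3$ shows that replacing $D(a,b)$ by $D(a,b+1)$ or $D(a,b+2)$ multiplies $\|D\|_*$ by at most $\sqrt3$. Also $\Gamma_j(\kappa)$ is a partial trace of $\rho_i(\kappa)$, and the Gram operator of a direct sum is the sum of the Gram operators. Therefore, for scalar arrays $G,G'$,
\begin{equation}\label{eq:ED}
E^G_{i,j}\le D^G_i,\qquad E^{G\oplus G'}_{i,j}\le D^G_i+D^{G'}_i.
\end{equation}

We will repeatedly modify tuples in two harmless ways.
\begin{itemize}
\item \emph{Translation.} Translating each $\kappa_l$ by $v_l$, where $\sum_l v_l=0$, amounts to moving $x$ by a measure-preserving map, so it does not change integrals over $X$.
\item \emph{Perturbation.} $\Gamma_j(\kappa)$ is an average, over $\prod_{l\ne j}\kappa_l$, of positive operators of trace at most $Q^2$. By \eqref{eq:ps}, changing the entries $\kappa_l$ with $l\neq j$ by $O(1/\lambda)$ in total variation moves it by $O(Q\lambda^{-1/2})$ in the Bures distance. By Lemma \ref{lem:entropy}(c), entropies and Holevo informations then change by $O(\tau^2)$. Similarly, changing $\kappa_j$ by $O(1/\lambda)$ moves $\rho_j(\kappa)$ by $O(\tau)$.
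\end{itemize}

\subsection{Changing the Variable}

\begin{theorem}\label{thm:change}
For every array $G$ and all $i\ne j$,
\[\|D^G_j\|_*\le C\ell^{3/2}(1+\|E^G_{i,j}\|_*).\]
\end{theorem}
\begin{proof}
Write $E=E^G_{i,j}$. When $u_i$ ranges over a much longer interval than the other variables, it absorbs any translation of them, and then the jumps in $u_j$ are paid for by a telescoping sum of entropies. We will use $E$ to lengthen the range of $u_i$.

When $\kappa_j=\omega_b$ and $a<b$, let $\chi_a(\kappa)$ be the Holevo information of the family indexed by $u_j$, with $W_b$ divided into translates of $W_a$. For $b<s$, let $\kappa^{s,b}$ be the tuple with $\omega_s$ in place $i$, $\omega_b$ in place $j$, and $\omega_{s-1}$ in all other places. Define
\[\mathcal H(s,b)=\int\Ent(\rho_j(\kappa^{s,b}))\,d\mu,\qquad Z_s(a,b)=\Big(\int\chi_a(\kappa^{s,b})\,d\mu\Big)^{1/2},\]
and let $Z(a,b)=Z_{b+1}(a,b)$. By Lemma \ref{lem:entropy}(c), $|\mathcal H|\le C\ell$.

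\begin{claim}\label{cl:add}
If $a<b<s$ then $Z_s(a,b)^2=\mathcal H(s,b)-\mathcal H(s,a)+O(\tau^2)$.
\end{claim}
\begin{claimproof}
Consider a block $W_a+t$ of $W_b$. Translate place $j$ by $-t$ and place $i$ by $t$. As $\omega_s+t$ is a perturbation of $\omega_s$, the integral of the entropy of this block is $\mathcal H(s,a)+O(\tau^2)$.
\end{claimproof}

\begin{claim}\label{cl:dom}
Suppose $a<b<s$, $\kappa_i=\omega_s$, $\kappa_j=\omega_b$, and the other entries of $\kappa$ are supported in $[-\lambda^{s-2},\lambda^{s-2}]$. Then $\int\chi_a(\kappa)\,d\mu\le Z_s(a,b)^2+O(\tau^2)$.
\end{claim}
\begin{claimproof}
Translate each $\kappa_l$, $l\ne i,j$, by some $v_l\in W_{s-1}$. The compensating translation of $\omega_s$ is a perturbation, so $\int\chi_a\,d\mu$ changes by $O(\tau^2)$. Average over independent uniform $v_l$. By Lemma \ref{lem:entropy}(b), the average is at most the value of $\int\chi_a\,d\mu$ for the tuple with $\kappa_l*\omega_{s-1}$ in each place $l\neq i,j$. That tuple is a perturbation of $\kappa^{s,b}$.
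\end{claimproof}

\begin{claim}\label{cl:jump}
$D^G_j(a,b)\le2Z(a,b+1)+CE(a,b+2)+O(\tau)$.
\end{claim}
\begin{claimproof}
If $b<0$ there is only one regular measure, so assume $b\geq0$. Take two $(a,b)$-regular tuples which agree except for having $\nu^+$ and $\nu^-$ in place $j$. By Lemma \ref{lem:two}, at the cost of $2\sqrt2E(a,b+2)$, we may assume both have $\omega_{b+2}$ in place $i$. Keep the entries outside place $j$ fixed, and write
\[\delta(\nu,\nu')=\|\beta(\rho[\nu],\rho[\nu'])\|_{L^2(X)}\]
for the distance between the states having $\nu$ and $\nu'$ in place $j$. Translating both $\nu$ and $\nu'$ by the same $w$ with $|w|\le\lambda^{b+1}$ changes $\delta$ by $O(\tau)$: the compensating translation in place $i$ is a perturbation, and Lemma \ref{lem:two} applies.

By convexity of $\beta^2$, it suffices to bound $\delta(\omega_a+t,\omega_a+t')$ for $|t|,|t'|\le\lambda^b$. Let $e(w)=\delta(\omega_a+w,\omega_{b+1})$, so $e\le2Q$. Translating by $w\in W_{b+1}$ and averaging,
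\begin{align*}
\delta(\omega_a+t,\omega_a+t')&\le\E_{w\in W_{b+1}}\big(e(t+w)+e(t'+w)\big)+O(\tau)\\
&\le2\E_{w\in W_{b+1}}e(w)+O(\tau).
\end{align*}
If $w$ lies in the block $W_a+w'$ then $e(w)=e(w')+O(\tau)$, as we see by translating by $w'-w$ and then perturbing $\omega_{b+1}+w'-w$ to $\omega_{b+1}$. By Lemma \ref{lem:entropy}(a) and Claim \ref{cl:dom}, the average of $e(w')^2$ over the blocks is at most $Z_{b+2}(a,b+1)^2+O(\tau^2)$.
\end{claimproof}

It remains to bound $\|Z\|_*$. Let $a<c<b$. The tuple $\kappa^{c+1,c}$ is $(c,b+1)$-regular, and it remains so when we put $\omega_{b+1}$ in place $i$. So Lemma \ref{lem:entropy}(d) and Claim \ref{cl:dom} give
\[Z(a,c)\le Z_{b+1}(a,c)+C\sqrt\ell\,E(c,b+1)+O(\tau).\]
By Claim \ref{cl:add}, $Z_{b+1}(a,c)^2+Z(c,b)^2=Z(a,b)^2+O(\tau^2)$. Together these show
\begin{equation}\label{eq:split}
\big(Z(a,c)^2+Z(c,b)^2\big)^{1/2}\le Z(a,b)+C\sqrt\ell\,E(c,b+1)+O(\tau).
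\end{equation}

Any sequence of pairs in the definition of $\|Z\|_*$ occurs among the consecutive pairs of some $c_0<c_1<\cdots<c_{2^m}$ with $2^m\le4K$. For $0\le r\le m$, let
\[\Sigma_r=\Big(\sum_{q=1}^{2^{m-r}}Z(c_{(q-1)2^r},c_{q2^r})^2\Big)^{1/2}.\]
By \eqref{eq:split} and Minkowski's inequality, $\Sigma_r\le\Sigma_{r+1}+C\sqrt\ell\|E\|_*+O(\tau\sqrt K)$. Claim \ref{cl:add} gives $\Sigma_m\le C\sqrt\ell$. Since $m\le C\ell$ and $\tau\sqrt K\le1$, we conclude that $\Sigma_0\le C\ell^{3/2}(1+\|E\|_*)$. This bounds $\|Z\|_*$, and Claim \ref{cl:jump} finishes the proof.
\end{proof}

\section{Nonconventional Ergodic Averages}\label{sec:averages}

\subsection{Products}

Let $(f_0,\ldots,f_d)$ be $(R,\sigma)$-simple, with approximations $g_i$. Write $F_i=f_i^{[i]}$, and for each proper subset $S$ of $\{0,\ldots,d\}$ let $G_S=\prod_{i\in S}g_i^{[i]}$. Since $\|g_i\|_{2d+2}\le2$, H\"older's inequality shows that $G_S$ is an array and that, for every $u$,
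\begin{equation}\label{eq:approx}
\Big\|G_S(\cdot,u)-\prod_{i\in S}F_i(\cdot,u)\Big\|_{L^2(X)}\le C\sigma.
\end{equation}

\begin{lemma}\label{lem:products}
For all proper subsets $S,S'$ and every $j$,
\[\|D_j^{G_S\oplus G_{S'}}\|_*^2\le C\ell^{3d+3}(1+K\sigma^2).\]
\end{lemma}
\begin{proof}
We first show, by induction on $|S|$, that
\[\|D_j^{G_S}\|_*\le C\ell^{3|S|/2}(1+\sigma\sqrt K)\]
for every $j$. When $S$ is empty the left side is $0$. Otherwise choose $i\in S$. As $F_i$ is bounded by $1$ and does not depend on $u_i$, multiplying by $F_i$ replaces each state $\rho_i(\kappa)$ by $V\rho_i(\kappa)V^*$, where $V$ is a contraction which does not depend on $\kappa_i$. By H\"older's inequality, $F_iG_{S\setminus\{i\}}$ is within $C\sigma$ of $G_S$ in $L^2(X)$ at each $u$. Therefore
\[D_i^{G_S}\le D_i^{G_{S\setminus\{i\}}}+C\sigma.\]
This handles $j=i$. For $j\ne i$ we then apply \eqref{eq:ED} and Theorem \ref{thm:change}.

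Since $|S|,|S'|\le d$, one more application of \eqref{eq:ED} and Theorem \ref{thm:change}, with any $i\ne j$, gives the bound for the direct sum.
\end{proof}

\subsection{Two Small Factors}

Lemma \ref{lem:products} controls sums of squares, whereas the correlations appear in Theorem \ref{thm:jumps} to the first power. The next lemma bridges the difference. It involves neither dynamics nor weight.

\begin{lemma}\label{lem:twofactors}
For $0\le j\le d$ let $\kappa_j^+,\kappa_j^-$ be finitely supported probability measures on $\Z$, with mean $\kappa_j$ and difference $h_j=\kappa_j^+-\kappa_j^-$, and let $F_j:\Z^{d+1}\to[-1,1]$ be independent of $u_j$. Let
\[P_j=\prod_{i<j}F_i,\qquad P_j'=\prod_{i>j}F_i.\]
Let $\beta_j$ be the Bures distance between the two states $\rho_j$ of $P_j\oplus P_j'$ formed with $\kappa_j^\pm$ in place $j$ and $\kappa_l$ in each other place $l$. Then
\begin{gather}
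\Big\|\sum_th_0(t)P_0'(t,\cdot)\Big\|_{L^2(\kappa_1\times\cdots\times\kappa_d)}\le C\beta_0,\label{eq:one}\\
\Big|\sum_u\prod_{j=0}^dh_j(u_j)F_j(u)\Big|\le C\sum_{j<d}\beta_j\beta_{j+1}.\label{eq:twof}
\end{gather}
\end{lemma}
\begin{proof}
We work in $L^2(\kappa_0\times\cdots\times\kappa_d)$, and let operators on $L^2(\kappa_j)$ act on the variable $u_j$. Such operators commute with multiplication by $F_j$ and with operators acting on other variables. Let $H_j$ be multiplication by $h_j/\kappa_j$. The left side of \eqref{eq:twof} is $|\Delta|$, where $\Delta=\langle1,H_0\cdots H_dF_0\cdots F_d\rangle$.

\begin{claim}\label{cl:split}
There are operators $Y_j,Y_j'$ on $L^2(\kappa_j)$ of norm at most $4$ with
\[H_j=Y_j^*+Y_j',\qquad\|Y_jP_j\|\le C\beta_j,\qquad\|Y_j'P_j'\|\le C\beta_j,\]
and such that $Y_0P_0=0$ and $Y_d'P_d'=0$. Moreover \eqref{eq:one} holds.
\end{claim}
\begin{claimproof}
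Let $J_\pm$ be multiplication by $(\kappa_j^\pm/\kappa_j)^{1/2}$. The two states defining $\beta_j$ are the states of the families $J_\pm(P_j\oplus P_j')$ on $\kappa_j$. So there is an orthogonal $U$ on $L^2(\kappa_j)$ such that $\Theta=J_+-UJ_-$ satisfies $\|\Theta(P_j\oplus P_j')\|=\beta_j$. Since
\[H_j=J_+^2-J_-^2=\Theta^*J_++(UJ_-)^*\Theta,\]
the operators $Y_j=J_+\Theta$ and $Y_j'=(UJ_-)^*\Theta$ have all the properties except the two vanishing conditions.

Let $\Pi$ be the projection of $L^2(\kappa_0)$ onto the constants. As $P_0=1$, the operator $\Pi Y_0^*$ has norm $\|Y_0P_0\|$, and so
\[\|\Pi H_0P_0'\|\le\|Y_0P_0\|+\|Y_0'P_0'\|\le C\beta_0.\]
This is \eqref{eq:one}. It also allows us to replace $Y_0$ and $Y_0'$ by $H_0(1-\Pi)$ and $\Pi H_0$. Symmetrically, since $P_d'=1$ and $H_d$ is self-adjoint, we may replace $Y_d$ and $Y_d'$ by $\Pi H_d$ and $H_d(1-\Pi)$, where $\Pi$ now acts on $u_d$.
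\end{claimproof}

Define
\[\alpha_j=\Big\langle P_j,F_j\Big(\prod_{l\neq j}H_l\Big)Y_j'P_j'\Big\rangle.\]
The vanishing conditions say that $\alpha_0=\Delta$ and $\alpha_d=0$. Fix $j<d$, let $H=\prod_{l\neq j,j+1}H_l$, and let $\gamma=\langle P_j,F_jHY_j'Y_{j+1}'F_{j+1}P_{j+1}'\rangle$. Splitting $H_{j+1}$ in $\alpha_j$ and $H_j$ in $\alpha_{j+1}$, we have
\begin{align*}
\alpha_j&=\langle P_j,F_jHH_{j+1}Y_j'P_j'\rangle\\
&=\gamma+\langle Y_{j+1}P_{j+1},HY_j'P_j'\rangle,\\
\alpha_{j+1}&=\langle P_j,F_jHH_jF_{j+1}Y_{j+1}'P_{j+1}'\rangle\\
&=\gamma+\langle Y_jP_j,F_jHF_{j+1}Y_{j+1}'P_{j+1}'\rangle.
\end{align*}
So $|\alpha_j-\alpha_{j+1}|\le C\beta_j\beta_{j+1}$, and summing over $j$ gives \eqref{eq:twof}.
\end{proof}

\subsection{Bounds on Jumps}

For finitely supported $\psi:\Z\to\R$, write
\[A(\psi)=\sum_n\psi(n)\prod_{i=1}^df_i\circ T_i^n,\qquad\Lambda(\psi)=\int f_0A(\psi)\,d\mu.\]
Both are bounded by $\|\psi\|_1=\sum_n|\psi(n)|$.

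\begin{definition}
A sequence of at most $K$ functions $\psi_1,\psi_2,\ldots$ is \emph{lacunary} if there are numbers $M_0\geq1/2$ and $M_k\geq2M_{k-1}$ such that $\psi_k$ is supported in $[-M_k,M_k]$ and
\[\sum_n\psi_k(n)=0,\qquad\|\psi_k\|_1\le4,\qquad\|\psi_k(\cdot+1)-\psi_k\|_1\le8K/M_{k-1}.\]
\end{definition}

\begin{theorem}\label{thm:lacunary}
If $(f_0,\ldots,f_d)$ is $(R,\sigma)$-simple and $(\psi_k)$ is lacunary then
\[\sum_k\big(\|A(\psi_k)\|_2^2+|\Lambda(\psi_k)|\big)\le C(1+K\sigma^2)\log^{3d+4}(KR).\]
\end{theorem}
\begin{proof}
Let $D=\sum_jD_j^{G^j}$, where $G^j=G_{\{i:i<j\}}\oplus G_{\{i:i>j\}}$. Fix $k$, and set
\[a=a_k=\lfloor\log_\lambda M_{k-1}\rfloor-1,\qquad b=b_k=\lceil\log_\lambda M_k\rceil+1.\]
Then $\|\psi_k*\omega_a-\psi_k\|_1\le8K/\lambda$. Separating the positive and negative parts of $\psi_k$, we can write $\psi_k*\omega_a=c(\kappa_0^+-\kappa_0^-)$ where $0\le c\le2$ and $\kappa_0^\pm$ are $(a,b)$-regular. For $j\geq1$ let $\kappa_j^+=\omega_{a-1}$ and $\kappa_j^-=\omega_{b+1}$.

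Apply Lemma \ref{lem:twofactors} to the functions $F_j(x,\cdot)$ for each $x$. All the measures involved are $(a-1,b+1)$-regular, so \eqref{eq:approx} gives
\[\|\beta_j\|_{L^2(X)}\le D(a-1,b+1)+C\sigma.\]

Observe that $F_i(x,u)=f_i(T_i^nx')$, where $n=\sum_ju_j$ and $x'=\prod_jT_j^{-u_j}x$. So the integral over $X$ of the sum in \eqref{eq:twof} is $\Lambda(h_0*\cdots*h_d)$. Convolution with $\omega_{a-1}$ changes $h_0$ by $O(1/\lambda)$, and $\|h_0*\omega_{b+1}\|_1=O(1/\lambda)$ because $h_0$ has sum zero. Hence $\|h_0*\cdots*h_d-h_0\|_1=O(1/\lambda)$, and
\[|\Lambda(h_0)|\le C\sum_j\|\beta_j\|_{L^2(X)}^2+O(1/\lambda).\]

Similarly, when $u_1,\ldots,u_d\in W_{a-1}$, the function $\sum_th_0(t)P_0'(t,u_1,\ldots,u_d)$ has the same $L^2(X)$ norm as $A(\tilde h)$, where $\tilde h$ is the translate of $h_0$ by $u_1+\cdots+u_d$, and $\|\tilde h-h_0\|_1=O(1/\lambda)$. Since $\kappa_j\geq\omega_{a-1}/2$ for $j\geq1$, \eqref{eq:one} gives
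\[\|A(h_0)\|_2\le C\|\beta_0\|_{L^2(X)}+O(1/\lambda).\]
Altogether,
\[\|A(\psi_k)\|_2^2+|\Lambda(\psi_k)|\le C\big(D(a_k-1,b_k+1)^2+\sigma^2+K/\lambda\big).\]

If $M_{k'-1}\geq\lambda^6M_k$ then $a_{k'}-1\geq b_k+1$. So the pairs $(a_k-1,b_k+1)$ can be divided into $O(\ell)$ sequences of the kind appearing in $\|D\|_*$. The sum over $k$ is therefore at most $C(\ell\|D\|_*^2+K\sigma^2+1)$. Now apply Lemma \ref{lem:products}, recalling that $\ell\le C\log(KR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Let $\upsilon_N$ be the uniform measure on $\{1,\ldots,N\}$. Group the indices $1\le k\le K$ according to the power of two $M$ with $M/2\le N_k<M$. Given signs $\epsilon_k$, associate to each nonempty group the function
\[\psi=\sum_{k\text{ in the group}}\epsilon_k(\upsilon_{N_k}-\upsilon_{N_{k-1}}).\]
We have $\|\upsilon_{N_k}-\upsilon_{N_{k-1}}\|_1=2(N_k-N_{k-1})/N_k$, so the first term of a group contributes at most $2$ to $\|\psi\|_1$, and the others together contribute at most $2$. Also $\|\upsilon_N(\cdot+1)-\upsilon_N\|_1=2/N$. So these functions form a lacunary sequence, witnessed by $M_0=N_0/2$ followed by the values of $M$ which occur.

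For the correlations, take $\epsilon_k$ to be the sign of $\Lambda_{N_k}-\Lambda_{N_{k-1}}$ and apply Theorem \ref{thm:lacunary}. For the averages, apply the same theorem and average over all choices of signs.
\end{proof}

To see that the exponents cannot be lowered, let $T_1$ be the rotation of $\T^K$ by $(\theta_1,\ldots,\theta_K)$, let the other $T_i$ be the identity, and choose
\[N_0\ll1/\theta_1\ll N_1\ll\cdots\ll1/\theta_K\ll N_K.\]
Let $g=(C_0K\log K)^{-1/2}\sum_k\cos2\pi x_k$, let $f_0=f_1$ be the truncation of $g$ to $[-1,1]$, and let the other $f_i$ be $1$. For a large constant $C_0$, Hoeffding's inequality shows that this tuple is $(K,K^{-2})$-simple. Passing from $N_{k-1}$ to $N_k$ averages out one cosine, so the averages make $K$ jumps of size comparable to $(K\log K)^{-1/2}$, and the correlations make $K$ jumps of size comparable to $(K\log K)^{-1}$.

\section{Bounded Jumps at Individual Points}\label{sec:eigen}

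For finite sums of eigenfunctions, only polynomially many scales matter, so the logarithm of $K$ can be absorbed into the logarithm of $R$. We write $V^r(a;I)$ for the supremum of $(\sum_k|a_{n_k}-a_{n_{k-1}}|^r)^{1/r}$ over increasing sequences in $I$.

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Collect the terms of $f_i$ with the same eigenvalues. Each resulting term is a limit of modulated ergodic averages of $f_i$, so it is bounded by $1$. Thus the tuple is $(R,0)$-simple, and
\[\prod_{i=1}^df_i\circ T_i^n=\sum_\theta e^{2\pi in\theta}e_\theta\]
for a list of at most $R^d$ frequencies $\theta\in\T$ and functions $|e_\theta|\le1$. We write $\|\theta\|$ for the distance from $\theta$ to $0$.

We begin with the second inequality. Let $\psi_k(n)=1/n$ when $2^{k-1}\le|n|<2^k$ and $|n|\le N$, and $\psi_k(n)=0$ otherwise. Since $\psi_k$ is odd, and by summation by parts,
\[\Big|\sum_n\psi_k(n)e^{2\pi in\theta}\Big|\le C\min\big(2^k\|\theta\|,(2^k\|\theta\|)^{-1}\big).\]
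Call $k$ critical if $R^{-d}\le2^k\|\theta\|\le R^d$ for some $\theta$ in the list. The sum of $|\Lambda(\psi_k)|$ over the other $k$ is $O(1)$. There are $O(R^d\log R)$ critical $k$, and the corresponding $\psi_k$ form a lacunary sequence, so Theorem \ref{thm:lacunary} applies.

For the first inequality, let $m_N(\theta)=\frac1N\sum_{n=1}^Ne^{2\pi in\theta}$. We have
\[|m_{N+1}-m_N|\le C\min(\|\theta\|,1/N),\qquad|m_N|\le(N\|\theta\|)^{-1}.\]
So $V^1(m)=O(1)$ on the range $N\le1/\|\theta\|$, while on the range $2^r\le N\|\theta\|\le2^{r+2}$ we have $V^1(m)=O(1)$ and $|m_N|\le2^{-r}$, hence $V^{3/2}(m)=O(2^{-r/3})$. Summing over $r\geq0$ shows that $V^{3/2}(m(\theta);\mathbb N)\le C$ for all $\theta$.

For an interval $I$ of lengths, let $w(I)=\sum_\theta V^{3/2}(m(\theta);I)^{3/2}$. This is at most $CR^d$ and is superadditive over intervals sharing only endpoints. By H\"older's inequality,
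\[V^2(A(x);I)\le R^{d/3}w(I)^{2/3}.\]
By monotone convergence, we may restrict to lengths in a finite interval $[1,L]$. Divide it greedily, from the left, into maximal intervals $I_0,\ldots,I_K$ with $w(I_k)\le R^{-5d}$. Superadditivity gives $K\le CR^{6d}$, and therefore
\[\sum_kV^2(A(x);I_k)^2\le CR^{6d}R^{2d/3}R^{-20d/3}=C.\]
So, if $N_k$ is the left endpoint of $I_k$, then
\[V^2(A(x);[1,L])\le V^2(A(x);\{N_0,\ldots,N_K\})+C.\]

Every subinterval of $[0,K]$ with integer endpoints is a union of dyadic intervals, at most two of each length. This gives the Rademacher--Menshov inequality
\[V^2(A(x);\{N_0,\ldots,N_K\})\le\sqrt2\sum_{2^r\le K}\Big(\sum_{1\le q\le K/2^r}|A_{N_{q2^r}}(x)-A_{N_{(q-1)2^r}}(x)|^2\Big)^{1/2}.\]
There are $O(\log R)$ values of $r$, and by Theorem \ref{thm:jumps} each inner sum has integral at most $C\log^{3d+4}R$. The first inequality follows.
\end{proof}

\section{Directions}

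The main question is whether $R$ can be removed from Theorem \ref{thm:jumps}. The weight is used only to make families tame, so that their entropy is $O(\ell)$. Without some such assumption, the Bures distance registers jumps which the averages do not make. For example, if $G(u)=\cos(2\pi\sqrt2\,u_1u_2)$ and $u_2$ ranges over a long interval, then the states obtained from intervals of $u_1$ of very different lengths are far apart. One would like a coarser distance which ignores such pseudorandom factors but is still contracted by multiplication by $f_i^{[i]}$. The difficulty is that a pseudorandom factor can be shared among several of the functions and cancel only in their product.

We have not tried to optimize the power of the logarithm, and we do not know whether it has to grow with $d$.

Our argument uses the fact that translations of the variables $u_j$ commute with one another. It would be interesting to find a substitute for Theorem \ref{thm:change} which applies to Walsh's polynomial averages for nilpotent groups \cite{Wal}.

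\end{document}
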